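\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KD}{K_D^{Reg}}
\newcommand{\U}{\mathcal U}

\begin{document}

\title[Ultrafilter convergence in monotonically normal spaces]
{Ultrafilter convergence in \\ monotonically normal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Monotonically normal, generalized ordered space; ultrafilter
convergence, compactness, pseudocompactness; $[\nu,\nu]$-compactness;
decomposable ultrafilter; subspace of a product; weakly compact cardinal}

\subjclass[2020]{54A20, 54D15, 54D20, 54B10, 54F05; 54A35, 03E04, 03E55}

\begin{abstract}
For every ultrafilter $D$, in every closed subspace of a product of
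monotonically normal spaces, $D$-compactness is equivalent to
$D$-pseudocompactness, and also to $[\nu,\nu]$-compactness for all regular
$\nu$ such that $D$ is $\nu$-decomposable. Lipparini proved this for generalized
ordered spaces. The second equivalence holds even in arbitrary subspaces of
finite products, and we determine the ultrafilters for which it holds in
arbitrary subspaces of countable products. Asserted for all countably incomplete
ultrafilters, it is true for $\omega$ factors, independent for $\omega_1$
factors, and false for $\omega_{\omega+1}$ factors.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Whether a topological space is $D$-compact usually depends on fine features of
the ultrafilter $D$. This is not so for \emph{generalized ordered spaces} (GO
spaces). Let $\KD$ be the set of the infinite regular cardinals $\nu$ such that
$D$ is $\nu$-decomposable. Lipparini \cite[Theorem 4.1]{Lip} proved that a GO
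space is $D$-compact if and only if it is $D$-pseudocompact, if and only if it
is $[\nu,\nu]$-compact for every $\nu\in\KD$, if and only if it has no
(pseudo-)gap whose type lies in $\KD$. Earlier cases are due to Gulden,
Fleischman and Weston \cite{GFW} and to Garc\'{\i}a-Ferreira and Sanchis
\cite{GFS}. The proof in \cite{Lip} rests on the cut which a sequence and an
ultrafilter determine in a linear order.

Here we show that no order is needed. The theorem holds in every monotonically
normal space, with gaps replaced by closed copies of unbounded subsets of $\nu$.
Its other equivalences hold in every closed subspace of an arbitrary product of
monotonically normal spaces (Theorem \ref{thm}). The substitute for the cut is
Proposition \ref{single}: a sequence without a $D$-limit escapes along a
well-ordered chain of open sets. Monotone normality cannot be weakened to
collectionwise normality (Remark \ref{limits}).

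We then ask whether ``closed'' can be dropped. For pseudocompactness it cannot.
On the other hand, the characterization of $D$-compactness by means of $\KD$
holds in \emph{all} subspaces of finite products (Theorem \ref{sub}). It holds in
all subspaces of countable products exactly when $D$ is countably incomplete or
$\KD$ is finite (Theorem \ref{ctble}). If $\KD$ contains all the infinite regular
cardinals $\leq\lambda$, then $\lambda$ factors are allowed. A scale shows in ZFC
that this bound is optimal for every singular $\lambda$ of countable cofinality.
For ultrafilters over $\omega$, the least number of factors which admits a
counterexample is $\mathfrak p$ (Section \ref{setth}). These results appear to be
new even when the factors are GO spaces.

Finally, \cite[Section 7]{Lip} studies, and partly solves, the problem of which
classes $H$ of regular cardinals can replace $\KD$ in the characterization by
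gaps. We complete the solution: this is possible if and only if $\min H$ is
$\omega$ or weakly compact (Theorem \ref{H}).

Our main tool is the covering theorem of Balogh and Rudin \cite{BR}. The closest
earlier application known to us is by Juh\'asz, Tkachuk and Wilson \cite{JTW}; see
also Bella and Spadaro \cite{BS}. It is proved in \cite{JTW} that a monotonically
normal space is Lindel\"of if every family of nonempty open sets of uncountable
regular cardinality has a complete accumulation point. The idea of expanding a
closed set of ordinals by the monotone normality operator occurs there.
Proposition \ref{one} treats one cardinal at a time. It is also known that the
hereditary Lindel\"of number of a monotonically normal space equals its
cellularity, see \cite{Ga}. This already shows that an initially $\lambda$-compact
monotonically normal space is $\lambda$-bounded, but it does not cover a spectrum
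$\KD$ with holes.

\section{Preliminaries}\label{prel}

Regular cardinals are assumed to be infinite, and ordinals carry the order
topology. Let $D$ be an ultrafilter over $I$. A point $x$ is a \emph{$D$-limit
point} of a sequence $(Y_i)_{i\in I}$ of subsets of a space $X$ if
$\{i\mid Y_i\cap W\neq\emptyset\}\in D$ for all neighborhoods $W$ of $x$. When
$Y_i=\{x_i\}$, we say that $(x_i)_{i\in I}$ \emph{$D$-converges} to $x$. The space
is \emph{$D$-compact} if all $I$-indexed sequences of points $D$-converge. It is
\emph{$D$-pseudocompact} if all $I$-indexed sequences of nonempty open sets have a
$D$-limit point.

For $\nu$ regular, $D$ is \emph{$\nu$-decomposable} if there is $f\colon I\to\nu$
such that $\{i\mid f(i)>\xi\}\in D$ for all $\xi<\nu$. Thus $\omega\in\KD$ if and
only if $D$ is countably incomplete. The set $\KD$ is empty only if $D$ is
principal, and its members are at most $|I|$. If $D$ is a regular ultrafilter over
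$\lambda$, then $\KD$ consists of all the regular cardinals $\leq\lambda$.

Let $\nu$ be regular. A \emph{complete accumulation point} of $(Y_\xi)_{\xi<\nu}$
is a point each of whose neighborhoods meets $Y_\xi$ for $\nu$ many $\xi$. A space
is \emph{$[\nu,\nu]$-compact} if each open cover of size $\nu$ has a subcover of
size $<\nu$. Equivalently, each $\nu$-sequence of points has a complete
accumulation point; equivalently, each decreasing $\nu$-sequence of nonempty closed
sets has nonempty intersection. A space is \emph{$H$-compact} if it is
$[\nu,\nu]$-compact for all $\nu\in H$. It is \emph{initially $\lambda$-compact} if
each open cover of size $\leq\lambda$ has a finite subcover. By a classical result
of Alexandroff and Urysohn, this amounts to $[\nu,\nu]$-compactness for all regular
$\nu\leq\lambda$. The \emph{weak} versions of these covering properties only ask
for a subfamily with dense union. See \cite{Lip} for references.

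A $T_1$ space $X$ is \emph{monotonically normal} if one can assign an open set
$G(A,B)$ to each pair of disjoint closed sets, in such a way that
\[
A\subseteq G(A,B)\subseteq\overline{G(A,B)}\subseteq X\setminus B,
\]
and $G(A,B)\subseteq G(A',B')$ whenever $A\subseteq A'$ and $B\supseteq B'$.
The property is hereditary, and all GO spaces and all stratifiable spaces have it
\cite{HLZ}. Hence the closed subspaces of products of monotonically normal spaces
include all Dieudonn\'e complete spaces, in particular all realcompact spaces and
all paracompact Hausdorff spaces. We need two published results.

\begin{theorem}[Rudin \cite{Ru}]\label{cp}
Monotonically normal spaces are countably paracompact. That is, if
$(F_n)_{n<\omega}$ is a decreasing sequence of closed sets with empty intersection,
then there are open sets $O_n\supseteq F_n$ with
$\bigcap_n\overline{O_n}=\emptyset$.
\end{theorem}

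\begin{theorem}[Balogh and Rudin \cite{BR}]\label{br}
Let $\mathcal W$ be an open cover of a monotonically normal space $X$. There are
families $\mathcal V_n$, $n<\omega$, each consisting of pairwise disjoint open
subsets of members of $\mathcal W$, such that
$R=X\setminus\bigcup_n\bigcup\mathcal V_n$ is the union of a discrete family of
closed subspaces, each homeomorphic to a stationary subset of an uncountable
regular cardinal.
\end{theorem}

For $\nu$ regular, a \emph{vanishing chain of type $\nu$} is a decreasing sequence
$(O_\xi)_{\xi<\nu}$ of nonempty open sets such that
$\bigcap_{\xi<\nu}\overline{O_\xi}=\emptyset$.

\section{$D$-convergence of a sequence}\label{sing}

\begin{lemma}\label{expand}
Suppose that $T$ is a closed subset of a monotonically normal space, $\nu$ is
regular, and $(A_\xi)_{\xi<\nu}$ is a decreasing sequence of nonempty relatively
clopen subsets of $T$ with empty intersection. Then there is a vanishing chain
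$(O_\xi)_{\xi<\nu}$ with $A_\xi\subseteq O_\xi$ for all $\xi$.
\end{lemma}

\begin{proof}
The open sets $G_\xi=G(A_\xi,T\setminus A_\xi)$ decrease, and
$\overline{G_\xi}\cap T=A_\xi$. So the closed set $C=\bigcap_\xi\overline{G_\xi}$
misses $T$. Put $O_\xi=G_\xi\cap G(T,C)$. A point of $\bigcap_\xi\overline{O_\xi}$
would lie both in $C$ and in $\overline{G(T,C)}$, which is impossible.
\end{proof}

\begin{proposition}\label{single}
Suppose that $X$ is a closed subspace of a product of monotonically normal spaces,
$D$ is an ultrafilter over $I$, and $(x_i)_{i\in I}$ is a sequence in $X$. Then the
following conditions are equivalent.
\begin{enumerate}
\item $(x_i)_{i\in I}$ does not $D$-converge in $X$.
\item For some $\nu\in\KD$ there is a vanishing chain $(O_\xi)_{\xi<\nu}$ in $X$
such that $\{i\mid x_i\in O_\xi\}\in D$ for all $\xi<\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(2) $\Rightarrow$ (1) A $D$-limit would belong to every $\overline{O_\xi}$.

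(1) $\Rightarrow$ (2) Let $\U=\{A\subseteq X\mid\{i\mid x_i\in A\}\in D\}$, an
ultrafilter over $X$. It is enough to find a vanishing chain $(O_\xi)_{\xi<\nu}$ of
members of $\U$, of any type $\nu$. Indeed, the function
$f(i)=\min\{\xi\mid x_i\notin O_\xi\}$ then shows that $\nu\in\KD$.

Since $X$ is closed in the product, some projection of the sequence fails to
$D$-converge in the corresponding factor. A chain as in (2) for that projection
pulls back to a chain as in (2) for $(x_i)_{i\in I}$. So we may assume that $X$ is
monotonically normal.

By (1), the open sets which are not in $\U$ cover $X$. Call a closed set
\emph{thick} if all its open supersets belong to $\U$. The set $X$ is thick,
$\emptyset$ is not, and closed supersets of thick sets are thick. As $\U$ is an
ultrafilter, we also have:
\begin{enumerate}
\item[(i)] if the union of two closed sets is thick, then one of them is thick;
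\item[(ii)] if $F$ is thick and $W\notin\U$ is open, then $F\setminus W$ is thick.
\end{enumerate}
We first obtain the chain in three special situations.

\smallskip
\emph{Case A. Some thick set $T$ is the union of an increasing well-ordered
sequence $(B_\xi)$ of relatively clopen sets, none of which is thick.}
The sequence has no last term, so we may take its length to be a regular cardinal.
By (i), each $T\setminus B_\xi$ is thick. Lemma \ref{expand} expands these sets to
a vanishing chain, whose members are in $\U$ by thickness.

\smallskip
\emph{Case B. Some thick set is the union of a discrete family of closed sets,
none of which is thick.}
Among the subfamilies with thick union choose one, $\{F_\alpha\mid\alpha<\rho\}$,
of least cardinality $\rho$. By (i), $\rho$ is infinite. The sets
$B_\xi=\bigcup_{\alpha\leq\xi}F_\alpha$, for $\xi<\rho$, are clopen in
$\bigcup_{\alpha<\rho}F_\alpha$, and they are not thick, by minimality. So Case A
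applies.

\smallskip
\emph{Case C. Some thick set $S$ is homeomorphic to a subspace of an ordinal.}
Identify $S$ with that subspace. The sets $B_\alpha=S\cap[0,\alpha]$ are clopen in
$S$. Let $\delta$ be least such that $B_\delta$ is thick. Suppose that
$\delta\in S$, and take an open $W\notin\U$ containing $\delta$. Then
$B_\delta\setminus W$ is thick by (ii). But it is either empty or contained in
$B_\alpha$ for some $\alpha<\delta$, a contradiction. Hence $\delta\notin S$, so
$B_\delta=\bigcup_{\alpha<\delta}B_\alpha$, and Case A applies.

\smallskip
Now apply Theorem \ref{br} to the cover by the open sets not in $\U$. No member of
any $\mathcal V_n$ is in $\U$. If $R$ is thick, then Case B or Case C applies.
Otherwise, fix an open $W\supseteq R$ with $W\notin\U$, and put
\[
F_n=X\setminus\Bigl(W\cup\bigcup_{m<n}\bigcup\mathcal V_m\Bigr).
\]
These closed sets decrease and have empty intersection, and $F_0$ is thick. If
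all of them are thick, the open sets given by Theorem \ref{cp} are in $\U$, and
the intersections $O_0\cap\dots\cap O_n$ form the required chain.

In the remaining case there is $n$ such that $F_n$ is thick and $F_{n+1}$ is not.
Take an open $W'\supseteq F_{n+1}$ with $W'\notin\U$. By (ii), $T=F_n\setminus W'$
is thick, and $T\subseteq\bigcup\mathcal V_n$. The sets $T\cap V$, for
$V\in\mathcal V_n$, partition the closed set $T$ into relatively open pieces, so
they form a discrete family of closed sets. None of them is thick, since
$V\notin\U$. Thus Case B applies.
\end{proof}

Since monotone normality is hereditary, we also get information about convergent
sequences. It will be used in Section \ref{subsp}.

\begin{corollary}\label{point}
Suppose that $X$ is monotonically normal, $D$ is a nonprincipal ultrafilter over
$I$, and $(x_i)_{i\in I}$ is a sequence in $X$. Then there are $\nu\in\KD$ and a
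decreasing sequence $(F_\xi)_{\xi<\nu}$ of closed sets such that
$\{i\mid x_i\in F_\xi\}\in D$ for all $\xi$, and $|\bigcap_\xi F_\xi|\leq1$.
\end{corollary}

\begin{proof}
If the sequence has no $D$-limit, take the closures of the chain in Proposition
\ref{single}. Suppose that it $D$-converges to $x$. If $\{i\mid x_i=x\}\in D$, take
any $\nu\in\KD$ and $F_\xi=\{x\}$. Otherwise we may assume that $x_i\neq x$ for all
$i$. As $X$ is Hausdorff, the sequence has no $D$-limit in $X\setminus\{x\}$. Apply
Proposition \ref{single} to this subspace, and take closures in $X$.
\end{proof}

\section{$D$-compactness, $D$-pseudocompactness, chains and products}\label{secth}

\begin{theorem}\label{thm}
Suppose that $D$ is an ultrafilter and $X$ is a closed subspace of a product of
monotonically normal spaces. Then the following conditions are equivalent.
\begin{enumerate}
\item $X$ is $D$-compact.
\item $X$ is $\KD$-compact.
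\item $X$ has no vanishing chain whose type is in $\KD$.
\item $X$ is $D$-pseudocompact.
\item $X$ is weakly $[\nu,\nu]$-compact for all $\nu\in\KD$.
\item For all $\nu\in\KD$, each $\nu$-sequence of nonempty open sets has a complete
accumulation point. One may equivalently consider only pairwise disjoint sequences,
or only strictly decreasing ones.
\item $X$ is $D'$-compact whenever $K_{D'}^{Reg}\subseteq\KD$.
\item $X$ is $D'$-pseudocompact whenever $K_{D'}^{Reg}\subseteq\KD$.
\end{enumerate}
If $X$ is itself monotonically normal, the following condition can be added.
\begin{enumerate}
\item[(9)] For no $\nu\in\KD$ does $X$ have a closed subspace homeomorphic to an
unbounded subset of $\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) and (4) $\Rightarrow$ (6) are classical, and hold in every
space. If $f$ witnesses that $\nu\in\KD$, then a $D$-limit point of
$(Y_{f(i)})_{i\in I}$ is a complete accumulation point of $(Y_\xi)_{\xi<\nu}$.

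(1) $\Rightarrow$ (4) and (2) $\Rightarrow$ (5) are trivial.

(5) $\Rightarrow$ (3) If $(O_\xi)_{\xi<\nu}$ is a vanishing chain, the sets
$X\setminus\overline{O_\xi}$ form an increasing open cover. The union of fewer than
$\nu$ of them misses some $O_\xi$, so it is not dense.

(6) $\Rightarrow$ (3) Let $(O_\xi)_{\xi<\nu}$ be a vanishing chain. For each $\xi$
there is $\eta>\xi$ with $O_\xi\not\subseteq\overline{O_\eta}$. Passing to a cofinal
subsequence, we may assume that all the sets
$P_\xi=O_\xi\setminus\overline{O_{\xi+1}}$ are nonempty. Then the $O_\xi$ strictly
decrease and the $P_\xi$ are pairwise disjoint. Every point has a neighborhood which
misses a tail of both sequences. So each version of (6) fails.

(3) $\Rightarrow$ (1) follows from Proposition \ref{single}.

Thus (1)--(6) are equivalent, for every ultrafilter. If
$K_{D'}^{Reg}\subseteq\KD$, then (2) for $D$ implies (2) for $D'$, hence (1) and (4)
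for $D'$. So (2) implies (7) and (8). For the converses take $D'=D$.

The statement about (9) follows from the next proposition.
\end{proof}

\begin{proposition}\label{one}
For every monotonically normal space $X$ and every regular cardinal $\nu$, the
following conditions are equivalent.
\begin{enumerate}
\item[(a)] $X$ is $[\nu,\nu]$-compact.
\item[(b)] $X$ is weakly $[\nu,\nu]$-compact.
\item[(c)] $X$ has no vanishing chain of type $\nu$.
\item[(d)] No closed subspace of $X$ is homeomorphic to an unbounded subset of $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) $\Rightarrow$ (b) $\Rightarrow$ (c) are proved as above.

(c) $\Rightarrow$ (d) If $T$ is a closed copy of an unbounded subset of $\nu$, apply
Lemma \ref{expand} to the sets $A_\xi=T\setminus[0,\xi]$.

(d) $\Rightarrow$ (a) The successor ordinals form a discrete unbounded subset of
$\nu$. So, by (d), closed discrete subsets of $X$ have size $<\nu$. This settles the
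case $\nu=\omega$, and we assume that $\nu>\omega$.

We claim that every closed $S\subseteq X$ which is homeomorphic to a subspace of an
ordinal is $[\nu,\nu]$-compact. Identify $S$ with that subspace. Let $A\subseteq S$
have order type $\nu$, and let $\delta=\sup A$. If $\delta\in S$, then $\delta$ is a
complete accumulation point of $A$. Suppose that $\delta\notin S$, and let $C$ be
the closure of $A$ in the ordinal $\delta$. The increasing enumeration of $C$ is a
homeomorphism from $\nu$ onto $C$. The set $C\cap S$ is closed in $S$ and contains
$A$, so it is a closed copy of an unbounded subset of $\nu$. This contradicts (d),
and the claim follows.

Let $(W_\xi)_{\xi<\nu}$ be an increasing open cover of $X$, and apply Theorem
\ref{br} to it. The discrete family with union $R$ has fewer than $\nu$ members. By
the claim, each of them lies in some $W_\xi$. Hence $R\subseteq W_\eta$ for some
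$\eta<\nu$. The closed set $F=X\setminus W_\eta$ is covered by the point-countable
family $\mathcal V=\bigcup_n\mathcal V_n$. Let $B\subseteq F$ be maximal such that
no member of $\mathcal V$ contains two points of $B$. Then $B$ is closed and
discrete, so $|B|<\nu$. By maximality, the members of $\mathcal V$ which meet $B$
cover $F$. There are fewer than $\nu$ of them, so $F$, too, lies in some $W_\xi$.
Hence $X=W_\xi$ for some $\xi<\nu$.
\end{proof}

Recall that a space is \emph{$\lambda$-bounded} if its subsets of size
$\leq\lambda$ have compact closure.

\begin{corollary}\label{prod}
Let $\mathcal M$ be the class of the closed subspaces of products of monotonically
normal spaces.
\begin{enumerate}
\item For members of $\mathcal M$, weak initial $\lambda$-compactness, initial
$\lambda$-compactness and $\lambda$-boundedness coincide. In particular, they are
preserved by arbitrary products of members of $\mathcal M$.
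\item Let $H$ be a class of regular cardinals. All products of $H$-compact members of
$\mathcal M$ are $H$-compact if and only if $H$ is a union of sets of the form $\KD$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Theorem \ref{thm}, a weakly initially $\lambda$-compact member of
$\mathcal M$ is $D$-compact for all $D$ over $\lambda$. For regular spaces this is
equivalent to $\lambda$-boundedness \cite[Theorems 5.3 and 5.4]{Sa}. The other
implications are trivial, and $\lambda$-boundedness is productive.

(2) If $\KD\subseteq H$, then $H$-compact members of $\mathcal M$ are $D$-compact.
So are their products, which are therefore $\KD$-compact. This proves sufficiency.
Necessity holds already for GO spaces \cite[Corollary 6.1]{Lip}.
\end{proof}

\begin{remark}\label{limits}
A separable noncompact regular space is not $\omega$-bounded, so it fails to be
$D$-compact for some $D$ over $\omega$. The Franklin--Rajagopalan space
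\cite{FR,vD} is such a space, and it is countably compact and normal, hence
collectionwise normal. Thus Theorem \ref{thm}\,(2) $\Rightarrow$ (1) fails for
collectionwise normal spaces. Under $\diamondsuit$ it fails for perfectly normal
spaces, by Ostaszewski's example \cite{Os}. We do not know a hereditarily normal
counterexample in ZFC.

The word ``closed'' is needed for (4) $\Rightarrow$ (1), even with two factors. The
deleted Tychonoff plank is not countably compact. But it has the dense
$\omega$-bounded subspace $\omega_1\times(\omega+1)$, so it is $D$-pseudocompact for
all $D$ over $\omega$.
\end{remark}

\section{Arbitrary subspaces of products}\label{subsp}

Unlike (4) $\Rightarrow$ (1), the implication (2) $\Rightarrow$ (1) of Theorem
\ref{thm} survives in arbitrary subspaces, provided that there are not too many
factors. It even survives a refinement of the topology. As usual, $\mathfrak p$ is
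the least size of a family of subsets of $\omega$ whose finite subfamilies have
infinite intersection, but which has no infinite pseudointersection.

\begin{theorem}\label{sub}
Suppose that $D$ is an ultrafilter, and that the space $X$ admits a continuous
injection into a product of $\kappa$ monotonically normal spaces. Assume one of the
following.
\begin{enumerate}
\item[(a)] $\kappa$ is finite.
\item[(b)] $\kappa$ is infinite, and all regular cardinals $\leq\kappa$ are in $\KD$.
\item[(c)] $D$ is $\kappa^+$-complete and $\KD$ is finite.
\item[(d)] $D$ has a countable member and $\kappa<\mathfrak p$.
\end{enumerate}
Then $X$ is $D$-compact if and only if it is $\KD$-compact.
\end{theorem}

\begin{proof}
Necessity holds in every space. For sufficiency we may assume that $D$ is
nonprincipal. Let $X$ be $\KD$-compact, let $(x_i)_{i\in I}$ be a sequence in $X$,
and define $\U$ as in the proof of Proposition \ref{single}. Call a closed set
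\emph{adherent} if it meets all the closed members of $\U$. An adherent set with at
most one point is a singleton $\{x\}$, and then the sequence $D$-converges to $x$.
So we look for such a set.

Let $g_j$, for $j<\kappa$, be the coordinates of the injection. Apply Corollary
\ref{point} to $(g_j(x_i))_{i\in I}$, and take preimages. We get $\nu_j\in\KD$ and a
decreasing sequence $(F^j_\xi)_{\xi<\nu_j}$ of closed members of $\U$, such that
$g_j$ takes at most one value on $\Phi_j=\bigcap_\xi F^j_\xi$. Hence
$\Phi=\bigcap_{j<\kappa}\Phi_j$ has at most one point. We show that $\Phi$ is
adherent, using the following observation.

\smallskip
$(*)$ \emph{If $\Psi$ is adherent, $\nu\in\KD$, and $(F_\xi)_{\xi<\nu}$ is a
decreasing sequence of closed members of $\U$, then $\Psi\cap\bigcap_\xi F_\xi$ is
adherent.}
\smallskip

Indeed, for closed $C\in\U$, the closed sets $\Psi\cap F_\xi\cap C$ are nonempty and
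decrease. They have a common point by $[\nu,\nu]$-compactness.

Since $X$ is adherent, $(*)$ shows that the intersection of finitely many $\Phi_j$ is
always adherent. This proves case (a).

In case (b), $X$ is initially $\kappa$-compact. For closed $C\in\U$, the family
$\{C\}\cup\{\Phi_j\mid j<\kappa\}$ has the finite intersection property, so
$C\cap\Phi\neq\emptyset$.

In case (c), for each $\nu\in\KD$ the sets $\bigcap\{F^j_\xi\mid\nu_j=\nu\}$,
$\xi<\nu$, form a decreasing sequence of closed members of $\U$, by
$\kappa^+$-completeness. Apply $(*)$ once for each of the finitely many $\nu$.

In case (d) we may take $I=\omega$, so that $\KD=\{\omega\}$. Fix a closed $C\in\U$.
The sets $\{i\mid x_i\in C\cap F^j_n\}$ are fewer than $\mathfrak p$ members of $D$,
so they have an infinite pseudointersection $B$. By countable compactness
$(x_i)_{i\in B}$ has a cluster point, and this lies in $C\cap\Phi$.
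\end{proof}

For countably many factors, conditions (b) and (c) exhaust the possibilities.

\begin{theorem}\label{ctble}
For every ultrafilter $D$, the following conditions are equivalent.
\begin{enumerate}
\item Every $\KD$-compact subspace of a countable product of monotonically normal
spaces is $D$-compact.
\item Every $\KD$-compact subspace of a countable product of compact ordinals is
$D$-compact.
\item Either $D$ is countably incomplete, or $\KD$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
(3) $\Rightarrow$ (1) follows from Theorem \ref{sub}(b),(c), and
(1) $\Rightarrow$ (2) is trivial.

(2) $\Rightarrow$ (3) Suppose that $\omega\notin\KD$ and that $\nu_0<\nu_1<\cdots$
belong to $\KD$. Let $\mu=\sup_n\nu_n$. Following Mi\v{s}\v{c}enko's construction of
a linearly Lindel\"of non-Lindel\"of space \cite{Mi}, put
\[
X=\Bigl\{x\in\prod_{n<\omega}(\nu_n+1)\Bigm|
x(n)<\nu_n\text{ for all but finitely many }n\Bigr\}.
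\]
Let $f_n$ witness that $\nu_n\in\KD$. The points $x_i=(f_n(i))_{n<\omega}$ of $X$
$D$-converge in the product to $(\nu_n)_{n<\omega}\notin X$. So $X$ is not
$D$-compact.

However, $X$ is $[\nu,\nu]$-compact for all uncountable regular $\nu$, hence it is
$\KD$-compact. For $\nu>\mu$ this holds because $X$ has weight at most $\mu$. Let
$\nu<\mu$, and consider a $\nu$-sequence in $X$. There is $N$ such that $\nu_N>\nu$
and $\nu$ many terms $x$ satisfy $x(n)<\nu_n$ for all $n\geq N$. For $n\geq N$, the
$n$-th coordinates of these terms are bounded by some $\gamma_n<\nu_n$. So these
terms lie in the compact set
$\prod_{n<N}(\nu_n+1)\times\prod_{n\geq N}(\gamma_n+1)\subseteq X$.
\end{proof}

Condition (3) holds for all $D$ if there is no measurable cardinal. If $\theta$ is
strongly compact, it fails for a fine $\theta$-complete ultrafilter over
$[\theta^{+\omega}]^{<\theta}$.

\section{The number of factors and set theory}\label{setth}

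We now show that the bounds in Theorem \ref{sub}(b),(d) cannot be raised in general.
Saks and Stephenson \cite{SS} constructed, for every infinite $\lambda$, an initially
$\lambda$-compact Tychonoff space which is not $\lambda$-bounded. Passing to the
closure of a set of size $\lambda$, one gets such a space inside
$[0,1]^{2^\lambda}$. So (b) is optimal under GCH. The examples below need no
assumption on cardinal arithmetic. The first is a form of the Franklin--Rajagopalan
construction \cite{FR}.

\begin{proposition}\label{ex}
\begin{enumerate}
\item There is a countably compact subspace of the Cantor cube
$\{0,1\}^{\mathfrak p}$ which is not $D$-compact, for some ultrafilter $D$ over
$\omega$.
\item Let $\lambda$ be a singular cardinal of cofinality $\omega$. There are an
ultrafilter $D$, such that $\KD$ is the set of all regular cardinals $\leq\lambda$,
and an initially $\lambda$-compact subspace of $\{0,1\}^{\lambda^+}$ which is not
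$D$-compact.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\tau$ regular, identify $\{0,1\}^\tau$ with the power set $\mathcal P(\tau)$, and
let $\mathcal B_\tau$ be the set of the bounded subsets of $\tau$. Any fewer than
$\tau$ members of $\mathcal B_\tau$ lie in a compact set
$\mathcal P(\beta)\subseteq\mathcal B_\tau$.

(1) Let $\tau=\mathfrak p$, an uncountable regular cardinal. Malliaris and Shelah
\cite{MS} proved that $\mathfrak p=\mathfrak t$. That is, there is a sequence
$(T_\alpha)_{\alpha<\tau}$ of infinite subsets of $\omega$, decreasing modulo finite
sets, with no infinite pseudointersection. We may assume that $n\notin T_n$ for
$n<\omega$. Put $a_n=\{\alpha\mid n\in T_\alpha\}$ and
$X=\{a_n\mid n<\omega\}\cup\mathcal B_\tau$. If $D$ contains every $T_\alpha$, then
$(a_n)_{n<\omega}$ $D$-converges to the point $\tau$, which is not in $X$.

For countable compactness it is enough to consider sequences $(a_n)_{n\in B}$, with
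$B$ infinite. Choose $\beta$ such that $B'=B\setminus T_\beta$ is infinite. For
$\alpha\geq\beta$ the set $B'\cap T_\alpha$ is finite. So every cluster point of
$(a_n)_{n\in B'}$ in the cube is a subset of $\beta$, and belongs to $X$.

(2) Let $\tau=\lambda^+$. By Shelah's theorem on scales \cite[Chapter II]{Sh}, there
are regular cardinals $\lambda_0<\lambda_1<\cdots$ with supremum $\lambda$, and a
sequence $(f_\alpha)_{\alpha<\tau}$ which is increasing and cofinal in
$\prod_n\lambda_n$ under eventual domination $<^*$. By cofinality, the set
$\{f_\alpha(n)\mid\alpha<\tau\}$ is infinite for all but finitely many $n$.
Discarding finitely many coordinates, we assume that it is always infinite. Put
\[
C_n=\bigl\{b\subseteq\tau\bigm| |\{f_\alpha(n)\mid\alpha\in b\}|\leq n\bigr\},
\qquad X=\mathcal B_\tau\cup\bigcup_{n<\omega}C_n .
\]
Each $C_n$ is compact, since $b\notin C_n$ is witnessed by finitely many elements of
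$b$. Moreover, the point $\tau$ is not in $X$.

Let $\nu\leq\lambda$ be regular, and consider a $\nu$-sequence in $X$. If $\nu$ many
terms lie in $\mathcal B_\tau$, or in a single $C_n$, then they lie in a compact
subset of $X$. Otherwise $\nu=\omega$, and there is a subsequence $(b_k)_{k<\omega}$
with $b_k\in C_{n_k}$ and $n_0<n_1<\cdots$. Choose $g\in\prod_n\lambda_n$ such that
$f_\alpha(n_k)\leq g(n_k)$ whenever $\alpha\in b_k$, and choose $\beta$ with
$g<^*f_\beta$. Each $\alpha\geq\beta$ belongs to only finitely many $b_k$. So every
cluster point of $(b_k)_{k<\omega}$ in the cube is a subset of $\beta$, and belongs
to $X$. Thus $X$ is initially $\lambda$-compact.

The set $I=\{(n,t)\mid n<\omega,\ t\subseteq\lambda_n,\ |t|\leq n\}$ has size
$\lambda$. For $(n,t)\in I$, put $a_{n,t}=\{\alpha\mid f_\alpha(n)\in t\}\in C_n$.
Any $n$ ordinals below $\tau$ lie together in some $a_{n,t}$. So there is an
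ultrafilter $D_0$ over $I$ containing $\{(n,t)\mid\alpha\in a_{n,t}\}$ for every
$\alpha<\tau$. The points $a_{n,t}$ $D_0$-converge to $\tau$, hence $X$ is not
$D_0$-compact. Let $D$ be the product of $D_0$ and a regular ultrafilter over
$\lambda$. It projects onto both factors and lives on a set of size $\lambda$, so it
is as required.
\end{proof}

Let $P(\kappa)$ be the following statement: for every countably incomplete
ultrafilter $D$, every $\KD$-compact subspace of a product of $\kappa$ monotonically
normal spaces is $D$-compact.

\begin{corollary}\label{indep}
In ZFC, $P(\omega)$ is true, while $P(\mathfrak p)$ and $P(\omega_{\omega+1})$ are
false. If ZFC is consistent, then $P(\omega_1)$ is independent of ZFC.
\end{corollary}

\begin{proof}
The first sentence follows from Theorem \ref{ctble} and Proposition \ref{ex}. In
particular, $P(\omega_1)$ fails under CH. On the other hand, force
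$\mathfrak p>\omega_1$ over $L$. The extension has no inner model with a measurable
cardinal. By Donder's results \cite{Do}, as quoted in \cite[Section 6]{Lip}, every
ultrafilter with no countable member is then both $\omega$- and
$\omega_1$-decomposable. So Theorem \ref{sub}(b) or (d) applies to every $D$, with
$\kappa=\omega_1$.
\end{proof}

We have not been able to decide whether $P(\omega_2)$ is consistent.

\section{$H$-compactness and gaps for an arbitrary class $H$}\label{secH}

We return to GO spaces, that is, linearly ordered sets with a Hausdorff topology
having a base of convex sets. For $\nu$ regular, a GO space has no (pseudo-)gap of
type $\nu$ if and only if all its strictly monotone $\nu$-sequences converge
\cite[Section 4]{Lip}, and we shall use only this formulation. It is a consequence of
$[\nu,\nu]$-compactness, since a complete accumulation point of a monotone sequence
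is its limit. Recall that $\kappa$ is $\omega$ or weakly compact if and only if every
linear order of size $\kappa$ contains a strictly monotone $\kappa$-sequence.

\begin{lemma}\label{full}
Suppose that $\lambda$ is regular, and $L$ is a linear order of size $\lambda$ with no
strictly monotone $\lambda$-sequence. Then there is $L'\subseteq L$ of size $\lambda$
such that between any two points of $L'$ there are $\lambda$ many points of $L$.
\end{lemma}

\begin{proof}
Call two points equivalent if fewer than $\lambda$ points lie between them. Suppose
that the class $E$ of some point $e$ has size $\lambda$, say with $\lambda$ many
points above $e$. By regularity, each subset of $E$ of size $<\lambda$ has a strict
upper bound in $E$. This yields a strictly increasing $\lambda$-sequence, a
contradiction. So all classes have size $<\lambda$, and there are $\lambda$ classes.
Choose one point from each.
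\end{proof}

In the next theorem, (2) $\Rightarrow$ (1) is due to Lipparini. He also proved
(1) $\Rightarrow$ (2) when $\omega\in H$, when $H$ is a singleton, and when $H=\KD$
\cite[Theorem 4.1 and Corollary 7.3]{Lip}.

\begin{theorem}\label{H}
Suppose that $H$ is a nonempty class of regular cardinals, and $\kappa=\min H$. Then
the following conditions are equivalent.
\begin{enumerate}
\item $\kappa$ is either $\omega$ or weakly compact.
\item A GO space is $H$-compact if and only if it has no (pseudo-)gap whose type is
in $H$.
\item The product of an $H$-compact GO space and an arbitrary $H$-compact space is
$H$-compact.
\item The product of two $H$-compact GO spaces is $H$-compact.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Let $X$ be a GO space with no (pseudo-)gap of type in $H$, and let $Y$ be
$H$-compact. We show that $X\times Y$ is $H$-compact. This gives (3) and, when $Y$ is
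a point, (2).

Let $\lambda\in H$, and let $(x_\alpha,y_\alpha)_{\alpha<\lambda}$ be a sequence in
$X\times Y$. Suppose first that, after selecting and reindexing $\lambda$ many terms,
$(x_\alpha)$ is constant or strictly monotone. Then it converges to some $x$. If $y$
is a complete accumulation point of the corresponding $y_\alpha$, then $(x,y)$ is a
complete accumulation point of the given sequence.

Otherwise Lemma \ref{full} applies to $L=\{x_\alpha\mid\alpha<\lambda\}$. By (1), $L'$
contains a strictly monotone sequence $(z_\xi)_{\xi<\kappa}$, which converges to some
$x\in X$. The set $B_\xi$ of those $\alpha$ for which $x_\alpha$ lies between $z_\xi$
and $z_{\xi+1}$ has size $\lambda$. Let $w_\xi$ be a complete accumulation point of
$(y_\alpha)_{\alpha\in B_\xi}$, and let $y$ be one of $(w_\xi)_{\xi<\kappa}$. Given a
convex open $U\ni x$ and an open $V\ni y$, there is $\xi$ with $z_\xi,z_{\xi+1}\in U$
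and $w_\xi\in V$. Then $(x_\alpha,y_\alpha)\in U\times V$ for $\lambda$ many
$\alpha\in B_\xi$. So $(x,y)$ is again a complete accumulation point.

(3) $\Rightarrow$ (4) is trivial.

Now suppose that (1) fails. Take a linear order of size $\kappa$ with no strictly
monotone $\kappa$-sequence, and let $M$ be its Dedekind completion, with endpoints.
Every nondegenerate closed interval of $M$ meets the original order, so $M$ has no
strictly monotone $\kappa$-sequence either. With the discrete topology, $M$ refutes
(2).

To refute (4) we use Sorgenfrey topologies; compare Hajnal and Juh\'asz \cite{HJ}.
Let $M^+$ and $M^-$ be the GO spaces obtained from the order topology of $M$ by
declaring open all the sets $[a,\rightarrow)$, respectively all the sets
$(\leftarrow,a]$. The diagonal of $M^+\times M^-$ is closed and discrete, so this
product is not $[\kappa,\kappa]$-compact.

It remains to see that $M^+$ and $M^-$ are $H$-compact. Let $\lambda\in H$, let
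$L\subseteq M$ have size $\lambda$, and take $L'$ from Lemma \ref{full}. Since $L'$
has no increasing $\kappa$-sequence, it is not well-ordered. So it contains a strictly
decreasing $\omega$-sequence. Every neighborhood in $M^+$ of the infimum of this
sequence contains two consecutive terms and all the points between them. Hence the
infimum is a complete accumulation point of $L$ in $M^+$. The case of $M^-$ is
symmetric.
\end{proof}

For nonprincipal $D$, the least member of $\KD$ is $\omega$ or a measurable cardinal.
So Theorems \ref{thm} and \ref{H} together contain all of \cite[Theorem 4.1]{Lip}.

\end{document}
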